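\documentclass{amsart}
\usepackage{amsthm,amssymb,booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\Dre}{\Delta^{\mathrm{re}}}
\newcommand{\ee}{\varepsilon}
\newcommand{\bL}{\overline{L}}

\begin{document}

\title[Regular subalgebras of affine Kac--Moody algebras]{A short proof of the classification of maximal regular subalgebras of affine Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification of maximal root subsystems of affine root systems, due to Felikson, Retakh and Tumarkin and corrected by Roy and Venkatesh. Up to conjugacy, a maximal subsystem either is lifted from the underlying finite root system, or consists of the roots whose coefficient at a simple root of label $1$ is divisible by a given prime. One argument covers the untwisted and the twisted algebras. We also compute the indices of the corresponding Weyl subgroups.
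\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to derive the classification of maximal regular subalgebras of affine Kac--Moody algebras directly from the basic properties of their roots.

The subalgebras in question are generated by root spaces, and they are encoded by subsystems of the root system $\Delta$ that are closed under addition. For finite root systems, the maximal subsystems were found by Borel and de Siebenthal~\cite{BdS}. The affine problem was taken up by Felikson, Retakh and Tumarkin~\cite{FRT}. Their main result lists the maximal subsystems in three groups: indecomposable of maximal rank, decomposable of maximal rank, and of lower rank. For the first two groups it also gives the indices of the Weyl subgroups. The proof goes through the reflection subgroups of affine Weyl groups, classified in~\cite{FT}, and tests the possible embeddings one at a time.

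Roy and Venkatesh~\cite{RV} discovered that the lists of~\cite{FRT} need corrections, and they gave a complete proof of the corrected classification. Following Dyer and Lehrer~\cite{DL1,DL2}, they describe a subsystem by its finite part and a family of arithmetic progressions. They then distinguish cases according to whether the finite part is full, proper and closed, or not closed, with separate sections for $D_{n+1}^{(2)}$, $A_{2n-1}^{(2)}$, $D_4^{(3)}$, $E_6^{(2)}$, $A_{2n}^{(2)}$ and $A_2^{(2)}$. This method has been extended to affine reflection systems in~\cite{KV,H}. Maximal graded subalgebras, a related class, are treated in~\cite{BSZ}.

We prove the corrected classification in both directions: the list is complete, and each of its members is maximal. The result is Theorem~\ref{main}. Theorems~\ref{th-max} and~\ref{th-low} restate it in the form used in~\cite{FRT}, indices included, and Remark~\ref{diff} records the corrections. The types that occur are known from~\cite{FRT,RV}; our contribution is the proof.

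The proof runs as follows. A proper subsystem generates a proper sublattice of the root lattice, so it is killed by a nonzero homomorphism $\chi$ to some $\ZZ/p$. If $\chi$ kills the null root $\delta=\sum a_i\alpha_i$, the question is one about a finite root system. If not, we scale $\chi$ so that $\chi(\delta)=1$, lift it to an integral functional $f$ with $f(\delta)=1$, and move $f$ to the fundamental chamber. It remains to solve the equation $\sum a_if(\alpha_i)=1$ in nonnegative integers. In particular, the subsystems with non-closed finite part, which are the difficult ones in~\cite{RV}, need no separate treatment.

Several of the tools are old. Moving a character to the fundamental chamber is the method of~\cite{BdS} and of Kac's classification of automorphisms of finite order~\cite[Chapter~8]{Kac}. The link between subsystems and sublattices is emphasized in~\cite{FRT}. Induction on the length of a sum of roots is classical; see~\cite{DA,D} for sets that are closed under imaginary sums as well. Arithmetic progressions of roots are used in~\cite{DL1,DL2}. None of the results of these papers on subsystems is assumed below, not even the theorem of Borel and de Siebenthal. We rely only on standard facts about root systems from~\cite{Bou,Kac}.

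Section~\ref{roots} fixes the notation and gives the normal form of a character. Section~\ref{lattices} shows that proper subsystems generate proper sublattices. The classification is proved in Section~\ref{class}, and in Section~\ref{tables} we read off the types and the indices.

\section{Regular subalgebras and root subsystems}
\label{roots}

Let $\Delta$ be the root system of an affine Kac--Moody algebra $\fg$ of type $X_N^{(r)}$, where $r\in\{1,2,3\}$. We number the simple roots $\alpha_0,\dots,\alpha_n$ as in~\cite[Tables Aff~1--Aff~3]{Kac}. Let $L$ be the root lattice, $W$ the Weyl group, and $\Dre$ the set of real roots. The imaginary roots are the nonzero multiples of the $W$-invariant vector $\delta=\sum a_i\alpha_i$. The {\it labels} $a_i$ are positive integers, and at least one of them equals $1$. We write $c_i(x)$ for the coefficient of $\alpha_i$ in $x\in L$. The roots with $c_i=0$ form a finite root system $S_i$ with simple roots $\alpha_j$, $j\ne i$.

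The invariant form on $L$ is positive semidefinite with radical $\ZZ\delta$. A bar denotes the image in $\bL=L/\ZZ\delta$. The image $R$ of $\Dre$ is an irreducible finite root system of rank $n$, and $W$ acts on $\bL$ through the Weyl group $W(R)$. By~\cite[Proposition~6.3]{Kac}, one can split $L=\bL\oplus\ZZ\delta$ so that the real roots are as follows.
\begin{itemize}
\item For $X_n^{(1)}$ we have $R=X_n$ and $\Dre=R+\ZZ\delta$.
\item For $A_{2n-1}^{(2)}$, $D_{n+1}^{(2)}$, $E_6^{(2)}$, $D_4^{(3)}$ we have $R=C_n$, $B_n$, $F_4$, $G_2$ respectively, and $\Dre=(R_{\rm short}+\ZZ\delta)\cup(R_{\rm long}+r\ZZ\delta)$. The coefficient of $\delta$ is $c_0$.
\item For $A_{2n}^{(2)}$ we have $R=BC_n$, and the real roots are $\pm\ee_i+m\delta$, $\pm\ee_i\pm\ee_j+m\delta$ ($i\ne j$) and $\pm2\ee_i+(2m+1)\delta$, where $m\in\ZZ$.
\end{itemize}
Thus the real roots over $\gamma\in R$ form a coset of $d_\gamma\ZZ\delta$, where $d_\gamma=r$ for the longest roots of $R$ and $d_\gamma=1$ for the others. In particular,
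\begin{equation}\label{period}
\Dre+r\ZZ\delta=\Dre .
\end{equation}
Since root strings are unbroken~\cite[Proposition~5.1]{Kac},
\begin{equation}\label{string}
\alpha,\beta\in\Dre,\quad(\alpha,\beta)>0\qquad\Longrightarrow\qquad\alpha-\beta\in\Dre\cup\ZZ\delta .
\end{equation}

A {\it root subsystem} of $\Delta$ is a nonempty set $\Psi\subset\Dre$ that is invariant under the group $W(\Psi)$ generated by the reflections in its elements and satisfies
$$
\alpha,\beta\in\Psi,\quad\alpha+\beta\in\Dre\qquad\Longrightarrow\qquad\alpha+\beta\in\Psi .
$$
For example, $\Dre\cap M$ is a root subsystem for every sublattice $M\subset L$ that contains a real root. A subsystem is {\it indecomposable} if it is not a union of two nonempty orthogonal subsets. It is {\it maximal} if it is maximal among the {\it proper} subsystems $\Psi\ne\Dre$. Its {\it rank} is the rank of $\overline\Psi$.

This is the definition of~\cite{RV}. Root subsystems correspond bijectively to the regular subalgebras of $\fg$ generated by the root spaces $\fg_{\pm\alpha}$ for a set of real roots $\alpha$~\cite{RV,HKV}, so from now on we speak of roots only. In~\cite{FRT} a subsystem includes its imaginary roots. The two conventions give the same maximal subsystems; see Remark~\ref{defs}.

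\begin{lemma}
\label{chamber}
Let $\chi:L\to\ZZ/p$ be a homomorphism, and let $k$ be a positive integer with residue $\chi(\delta)$. After composition with an element of $W$, the map $\chi$ is the reduction modulo $p$ of a homomorphism $f:L\to\ZZ$ such that
$$
f(\alpha_j)\ge0\ \mbox{ for all }j,\qquad\sum_j a_jf(\alpha_j)=k .
$$
\end{lemma}

\begin{proof}
Since $\delta$ belongs to a basis of $L$, we can lift $\chi$ to $f:L\to\ZZ$ with $f(\delta)=k$. As $k>0$ and $R$ is finite, $f$ is negative on only finitely many positive real roots. The reflection $s_j$ in $\alpha_j$ permutes the positive real roots other than $\alpha_j$. So if $f(\alpha_j)<0$, replacing $f$ by $f\circ s_j$ lowers this number by one and preserves $f(\delta)$. We repeat until all $f(\alpha_j)\ge0$.
\end{proof}

\section{Root subsystems and root lattices}
\label{lattices}

We write $\ZZ\Psi$ for the lattice generated by $\Psi$.

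\begin{lemma}
\label{indec}
If $\Psi$ is an indecomposable root subsystem, then $\Psi=\Dre\cap\ZZ\Psi$.
\end{lemma}

\begin{proof}
Suppose not. Choose $\alpha\in\Dre\setminus\Psi$ and an expression $\alpha=\beta_1+\dots+\beta_k$ with $\beta_j\in\Psi$ so that $k$ is as small as possible. Then $k\ge2$, and \eqref{string} has two consequences.
\begin{itemize}
\item[(a)] If $(\alpha,\beta_j)>0$, then $\alpha-\beta_j\in\ZZ\delta$. Otherwise $\alpha-\beta_j$ is a real root, it lies in $\Psi$ by minimality, and then $\alpha\in\Psi$.
\item[(b)] If $(\beta_i,\beta_j)<0$, then $\beta_i+\beta_j\in\ZZ\delta$. Otherwise $\beta_i+\beta_j\in\Psi$, and the expression can be shortened.
\end{itemize}
Since $(\alpha,\alpha)>0$, we may assume that $(\alpha,\beta_1)>0$. By (a), the sum $\beta_2+\dots+\beta_k$ lies in $\ZZ\delta$, so it does not change if we apply one element of $W(\Psi)$ to all its terms. The group $W(\Psi)$ acts irreducibly on the span of the irreducible finite root system $\overline\Psi$. Hence we can arrange that $(\beta_1,\beta_2)\ne0$. As $\sum_{j\ge2}(\beta_1,\beta_j)=0$, after renumbering we have
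$$
(\beta_1,\beta_2)<0<(\beta_1,\beta_3)=(\alpha,\beta_3).
$$
By (b) and (a), $-\beta_2=\beta_1+x\delta$ and $\beta_3=\beta_1+y\delta$ for some integers $x,y$.

The set $Z=\{m\in\ZZ\mid\beta_1+m\delta\in\Psi\}$ contains $0$, $x$ and $y$. Reflecting one such root in another and changing the sign, we see that $2u-v\in Z$ for all $u,v\in Z$. So consecutive elements of $Z$ are equally spaced, and $Z$ is a subgroup of $\ZZ$. Therefore $\beta_1+\beta_2+\beta_3=\beta_1+(y-x)\delta$ lies in $\Psi$, which contradicts the minimality of $k$.
\end{proof}

The lemma fails for decomposable subsystems. In $A_3^{(1)}$, for instance, the lattice generated by $(\pm\alpha_1+2\ZZ\delta)\cup(\pm\alpha_3+3\ZZ\delta)$ contains $\alpha_1+\delta$. The following weaker statement always holds, and it is all we need.

\begin{prop}
\label{proper}
If $\Psi$ is a root subsystem and $\ZZ\Psi=L$, then $\Psi=\Dre$.
\end{prop}

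\begin{proof}
By Lemma~\ref{indec}, it is enough to show that $\Psi$ is indecomposable. Suppose that it has components $\Psi_1,\dots,\Psi_s$ with $s\ge2$. Then $\bL$ is the orthogonal sum of the nonzero lattices $\ZZ\overline\Psi_t$. The shortest roots of $R$ generate $\bL$ and have minimal length in it, so each of them lies in one summand. Unless $R$ is $B_n$ or $BC_n$, these roots form an irreducible system and so lie in the same summand, which is impossible. (We regard $C_2$ as $B_2$.)

Hence $\bL=\bigoplus\ZZ\ee_i$, and each $\ZZ\overline\Psi_t$ is generated by the $\ee_i$ with $i$ in some set $I_t$. Each $\Psi_t$ contains a short root $\pm\ee_i+m\delta$, because all other roots have an even sum of $\ee$-coordinates. The sum of two short roots from different components is orthogonal to neither of them. So it is not in $\Psi$, and therefore it is not a real root. By the list in Section~\ref{roots}, this means that $\Delta=D_{n+1}^{(2)}$ and that the two roots have coefficients $m$ of opposite parity. It follows that $s=2$, and we may assume that $m$ is even for the short roots of $\Psi_1$ and odd for those of $\Psi_2$. For long roots $m$ is always even. Now the function
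$$
\textstyle\sum_i x_i\ee_i+m\delta\ \longmapsto\ m+\sum_{i\in I_2}x_i
$$
is even on $\Psi$ and odd on $\delta$. This contradicts $\ZZ\Psi=L$.
\end{proof}

\section{Classification of regular subalgebras}
\label{class}

\subsection{Subsystems of the finite root system}

If $R$ is reduced, let $\gamma_1,\dots,\gamma_n$ be its simple roots and $\gamma_0$ its lowest root. Let $b_0,\dots,b_n$ be the labels of the extended Dynkin diagram, so that $b_0=1$ and $\sum b_j\gamma_j=0$. We call the following subsystems $S\subset R$ {\it standard}:
\begin{itemize}
\item[(i)] the system with simple roots $\gamma_j$, $j\ne i$, where $b_i$ is prime;
\item[(ii)] the system with simple roots $\gamma_k$, $k\ne i,j$, where $i\ne j$ and $b_i=b_j=1$;
\item[(iii)] for $R=BC_n$, the system $BC_m+C_{n-m}$, where $0\le m\le n-1$.
\end{itemize}
Deleting nodes from the extended diagrams gives Table~\ref{finite}. Terms of rank $0$ are omitted. One dot marks a system of short roots, and two dots mark a system of long roots.

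\renewcommand\arraystretch{1.25}
\begin{table}[ht]
\caption{\label{finite}Standard subsystems of reduced finite root systems.}
\begin{tabular}{l|l|l}
\toprule
$R$ & form (i) & form (ii)\\
\midrule
$A_n$ & & $A_k+A_{n-1-k}$, $0\le k\le n-1$\\
$B_n$ & $B_m+D_{n-m}$, $0\le m\le n-2$ & $B_{n-1}$\\
$C_n$ & $C_m+C_{n-m}$, $1\le m\le n-1$ & $\dot A_{n-1}$\\
$D_n$ & $D_m+D_{n-m}$, $2\le m\le n-2$ & $D_{n-1}$, \ $A_{n-1}$\\
$E_6$ & $A_5+A_1$, \ $3A_2$ & $D_5$\\
$E_7$ & $A_7$, \ $D_6+A_1$, \ $A_5+A_2$ & $E_6$\\
$E_8$ & $A_8$, \ $D_8$, \ $E_7+A_1$, \ $E_6+A_2$, \ $2A_4$ & \\
$F_4$ & $B_4$, \ $C_3+\ddot A_1$, \ $\dot A_2+\ddot A_2$ & \\
$G_2$ & $\ddot A_2$, \ $\dot A_1+\ddot A_1$ & \\
\bottomrule
\end{tabular}
\end{table}

The next lemma is a form of the theorem of Borel and de Siebenthal~\cite{BdS}. We include the classical argument, which Lemma~\ref{chamber} makes short.

\begin{lemma}
\label{bds}
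{\rm(1)} If $S$ is standard, then $\ZZ S\ne\bL$, and $\ZZ S+\ZZ\gamma=\bL$ for every $\gamma\in R\setminus S$. In particular, $S=R\cap\ZZ S$.

{\rm(2)} If $p$ is prime and $\chi:\bL\to\ZZ/p$ is a nonzero homomorphism, then $R\cap\ker\chi$ lies in a $W(R)$-conjugate of a standard subsystem.
\end{lemma}

\begin{proof}
Let $R=BC_n$. The system $BC_m+C_{n-m}$ consists of the roots with $x_{m+1}+\dots+x_n$ even, and it generates the sublattice of index $2$ defined by this condition. This gives (1). For (2), permute the coordinates so that $\chi(\ee_i)=0$ exactly for $i\le m$. Then $m<n$ and $R\cap\ker\chi\subset BC_m+C_{n-m}$.

Let $R$ be reduced. The statement concerns only $R$, so we may take $\Dre=R+\ZZ\delta$. Then $\overline\alpha_j=\gamma_j$ and $a_j=b_j$. For $f:L\to\ZZ$ with all $f(\alpha_j)\ge0$ and $f(\delta)=p$, let $S(f)$ be the system whose simple roots are the $\gamma_j$ with $f(\alpha_j)=0$. We claim that
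\begin{equation}\label{face}
\gamma\in R,\quad p\mid f(\gamma)\qquad\Longrightarrow\qquad\gamma\in S(f).
\end{equation}
Indeed, $f$ vanishes on some root $\gamma+m\delta$. The coefficients of a root have one sign, so this root involves only those $\alpha_j$ on which $f$ vanishes.

(1) In case (i), put $p=b_i$. Then $c_i$ induces a surjection $\bL\to\ZZ/p$ with kernel $\ZZ S$. By~\eqref{face} with $f=c_i$, this kernel contains no root outside $S$, and the claim follows since $p$ is prime. In case (ii), the $\gamma_k$ with $k\ne i$ form a basis of $\bL$, and each $\gamma\in R$ lifts to a root $\alpha$ with $c_i(\alpha)=0$. The roots $\delta\pm\alpha$ have $c_i=1$, so they are positive, and hence $|c_j(\alpha)|\le b_j=1$. Thus the $\gamma_j$-coordinate of $\gamma$ is $0$ for $\gamma\in S$ and $\pm1$ for $\gamma\notin S$, which proves the claim.

(2) We may assume that $R\cap\ker\chi$ is maximal among all sets of this form, for all primes. Regard $\chi$ as a map on $L$, and take $f$ from Lemma~\ref{chamber} with $k=p$. By~\eqref{face}, $R\cap\ker\chi\subset S(f)$. Put $J=\{j\mid f(\alpha_j)>0\}$.

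Suppose that $b_j=1$ for all $j\in J$. Then $|J|\ge2$, since otherwise $f=pc_j$ and $\chi=0$. So $S(f)$ lies in a system of the form (ii).

Suppose that $b_i>1$ for some $i\in J$, and let $q$ be a prime divisor of $b_i$. Then $c_i$ induces a nonzero map $\bL\to\ZZ/q$ that kills $S(f)$ and all $\gamma_j$ with $j\ne i$. By maximality, $\chi$ kills these $\gamma_j$ too. But $0\le f(\alpha_j)<p$ for $j\ne i$, so $J=\{i\}$ and $b_if(\alpha_i)=p$. Hence $b_i=p$, and $S(f)$ is of the form (i).
\end{proof}

\subsection{Maximal subsystems of the affine root system}

For a node $i$, a prime $p$ and a subset $S\subset R$, put
$$
\Delta(i,p)=\{\alpha\in\Dre\mid p\mbox{ divides }c_i(\alpha)\},\qquad
\widehat S=\{\alpha\in\Dre\mid\overline\alpha\in S\}.
$$

\begin{theorem}
\label{main}
Up to the action of $W$, the maximal root subsystems of $\Delta$ are exactly the following:
\begin{itemize}
\item[(A)] the systems $\Delta(i,p)$, where $a_i=1$ and $p$ is any prime;
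\item[(B)] the systems $\widehat S$, where $S\subset R$ is standard, except for $S=\emptyset$ in type $A_1^{(1)}$ and for $S=R_{\rm long}$ in types $D_{n+1}^{(2)}$ and $D_4^{(3)}$.
\end{itemize}
Every proper root subsystem lies in a maximal one. In family {\rm(A)}, the system $\Delta(i,p)$ has the same type as $\Delta$ if $p\ne r$, and it equals $S_i+r\ZZ\delta$ if $p=r$.
\end{theorem}

\begin{proof}
{\it Every proper subsystem $\Psi$ lies in a conjugate of a listed one.} By Proposition~\ref{proper}, $\ZZ\Psi\ne L$. So there are a prime $p$ and a nonzero homomorphism $\chi:L\to\ZZ/p$ that vanishes on $\Psi$.

If $\chi(\delta)\ne0$, scale $\chi$ so that $\chi(\delta)=1$ and apply Lemma~\ref{chamber} with $k=1$. The equation $\sum a_jf(\alpha_j)=1$ forces $f=c_i$ with $a_i=1$. Hence a conjugate of $\Psi$ lies in $\Delta(i,p)$.

If $\chi(\delta)=0$, then by Lemma~\ref{bds}(2) a conjugate of $\Psi$ lies in $\widehat S$ for a standard $S$, and $S$ is nonempty. In the two remaining excluded cases, $\widehat S=R_{\rm long}+r\ZZ\delta$ is properly contained in $\Delta(0,r)$, which belongs to family (A).

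\smallskip
{\it The systems {\rm(A)} are maximal.} Since $a_i=1$, we have $L=\ZZ S_i\oplus\ZZ\delta$ and $\Delta(i,p)=\Dre\cap M$, where $M=\ZZ S_i\oplus p\ZZ\delta$. If $p=r$, then \eqref{period} gives $\Delta(i,r)=S_i+r\ZZ\delta$. If $p\ne r$, choose $q=\pm p$ with $q\equiv1\pmod r$; this is possible because $r\le3$. The map
$$
\varphi(x)=x+(q-1)c_i(x)\delta
$$
fixes $S_i$ and takes $\delta$ to $q\delta$, so it is an isometry of $L$ onto $M$. It moves each vector by a multiple of $r\delta$. By~\eqref{period}, it therefore maps $\Dre$ onto $\Delta(i,p)$.

In both cases $\Delta(i,p)$ generates $M$, which has prime index in $L$. So $\Delta(i,p)$ is proper, and any larger subsystem generates $L$. By Proposition~\ref{proper}, such a subsystem is $\Dre$.

\smallskip
{\it The systems {\rm(B)} are maximal.} By Lemma~\ref{bds}(1), $\widehat S=\Dre\cap(\ZZ S+\ZZ\delta)$ is a proper subsystem, and any larger subsystem $\Psi$ satisfies $\ZZ\Psi+\ZZ\delta=L$. By Proposition~\ref{proper}, it suffices to show that $\delta\in\ZZ\Psi$. This is clear if $d_\gamma=1$ for some $\gamma\in S$. Otherwise $\Delta$ is twisted and $S$ contains only longest roots of $R$. By Table~\ref{finite} and (iii), the only such case that we have not excluded is $S=\{\pm2\ee_1\}\subset BC_1$. There $\Psi$ contains a root $\ee_1+m\delta$, and
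$$
\delta=2(\ee_1+m\delta)-(2\ee_1+(2m-1)\delta)\in\ZZ\Psi.\qedhere
$$
\end{proof}

\begin{remark}
\label{defs}
In~\cite{FRT}, a subsystem is a root system $\Delta_1\subset\Delta$, taken with its imaginary roots and closed under addition in $\Delta$. Its real roots form a subsystem in our sense. They determine $\Delta_1$, compatibly with inclusions, because each imaginary root of $\Delta_1$ is a difference of two real ones.

Conversely, let $\Psi$ be one of the systems of Theorem~\ref{main}. Then $\Delta\cap\ZZ\Psi$ is closed under addition in $\Delta$, and its real roots are those of $\Psi$. Its imaginary roots are the nonzero multiples of $p\delta$ in family (A), and of $\delta$ in family (B) (of $2\delta$ if $\Delta=A_2^{(2)}$). In each case these are the imaginary roots of a component of $\Psi$. So $\Delta\cap\ZZ\Psi$ is a subsystem in the sense of~\cite{FRT}, and all its components are affine.

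Since every proper subsystem lies in a maximal one, the two definitions give the same maximal subsystems. For the same reason, it makes no difference whether maximality is taken among all subsystems or among the affine ones.
\end{remark}

\section{Types and indices of maximal subsystems}
\label{tables}

\subsection{Types}

In family (A) with $p=r$, we delete a node of label $1$ from the diagram of $\Delta$ to get $S_i$. Each component $Y$ of $S_i$ then contributes $Y^{(1)}$ to $S_i+r\ZZ\delta$.

In family (B), the list of real roots in Section~\ref{roots} shows that a component $Y$ of $S$ contributes $Y^{(1)}$ if $\Delta$ is untwisted or if $Y$ has one root length. Otherwise $Y$ is $B_m$, $C_m$ or $BC_m$, and it contributes $D_{m+1}^{(2)}$, $A_{2m-1}^{(2)}$ or $A_{2m}^{(2)}$ respectively. (For $C_m\subset BC_n$, use the coordinates $\ee_i+\delta/2$.)

In small ranks we use the conventions
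\begin{gather*}
B_1^{(1)}=D_2^{(2)}=\dot A_1^{(1)},\qquad C_1^{(1)}=A_1^{(2)}=\ddot A_1^{(1)},\qquad D_2^{(1)}=2A_1^{(1)},\\
B_2^{(1)}=C_2^{(1)},\qquad D_3^{(1)}=A_3^{(1)},\qquad A_3^{(2)}=D_3^{(2)}.
\end{gather*}

\subsection{Indices}

The group $W$ acts as an affine reflection group on the space of linear maps $f:L\to\RR$ with $f(\delta)=1$, and the mirror of $\alpha$ is given by $f(\alpha)=0$. Let $\Psi$ be a maximal subsystem of rank $n$, and put $W_1=W(\Psi)$. If $T$ and $T_1$ are the translation subgroups of $W$ and $W_1$, then
\begin{equation}\label{index}
[W:W_1]=[W(R):W(\overline\Psi)]\cdot t,\qquad t=[T:T_1].
\end{equation}
The translation subgroup of an affine Weyl group is generated by the products of pairs of reflections with parallel mirrors~\cite[Chapter~VI, \S2]{Bou}. The pair of roots $\alpha$, $\alpha+k\delta$ gives the translation by $\pm k\overline\alpha^{\vee}$. This determines $t$ in every case.

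\begin{itemize}
\item[(1)] Let $\Psi=\Delta(i,p)$ with $p\ne r$. The formula for $\varphi$ shows that the mirrors of $\Psi$ are obtained from those of $\Delta$ by the homothety with center $c_i$ and ratio $q=\pm p$. Hence $[W:W_1]=p^n$.

\item[(2)] Let $\Delta$ be untwisted and $\Psi=\widehat S$, with $S$ of the form (i). Then $T$ and $T_1$ are the coroot lattices of $R$ and $S$. The first is generated by $\gamma_0^\vee,\dots,\gamma_n^\vee$ with the single relation $\sum a_j^\vee\gamma_j^\vee=0$, where the $a_j^\vee$ are the dual labels. Hence $t=a_i^\vee$.

\item[(3)] Let $\Delta$ be twisted and not $A_{2n}^{(2)}$. Scale the form so that short roots have square $2$. Then $d_\gamma\gamma^\vee=\gamma$ for all $\gamma\in R$, so $T=\bL$. For $\Psi=\widehat S$ we get $T_1=\ZZ S$ and $t=b_i$. For $\Psi=\Delta(i,r)$, the vectors $\overline\alpha_j$ with $j\ne i$ form a basis of $T$, and the vectors $r\overline\alpha_j^\vee$ form a basis of $T_1$. Here $r\overline\alpha_j^\vee$ equals $r\overline\alpha_j$ if $\alpha_j$ is short and $\overline\alpha_j$ if it is long. Hence $t=r^s$, where $s$ is the number of short simple roots of $S_i$.

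\item[(4)] Let $\Delta=A_{2n}^{(2)}$, with the $\ee_i$ orthonormal. Then $T=\ZZ^n$. For $S=BC_m+C_{n-m}$, the lattice $T_1$ is given by the condition that $x_{m+1}+\dots+x_n$ is even, so $t=2$. The only node of label $1$ is $n$, and $S_n=B_n$. For $\Delta(n,2)$, the lattice $T_1$ is twice the coroot lattice of $B_n$, so $t=2^{n+1}$.
\end{itemize}

\begin{example}[{\bf Maximal root subsystems of $E_6^{(2)}$}]
The labels are $1,2,3,2,1$, and the short simple roots are $\alpha_0,\alpha_1,\alpha_2$. For odd $p$, family (A) gives $E_6^{(2)}$ with index $p^4$. For $p=2$ we have $S_0=F_4$ and $S_4=C_4$. These give $F_4^{(1)}$ with index $1\cdot2^2$ and $C_4^{(1)}$ with index $3\cdot2^3$. The standard subsystems of $R=F_4$ are $B_4$, $C_3+\ddot A_1$ and $\dot A_2+\ddot A_2$, with $b_i=2,2,3$. So family (B) consists of $D_5^{(2)}$, $A_5^{(2)}+\ddot A_1^{(1)}$ and $\dot A_2^{(1)}+\ddot A_2^{(1)}$, with indices $3\cdot2$, $12\cdot2$ and $32\cdot3$.
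\end{example}

\subsection{Subsystems of maximal rank}

The subsystems of rank $n$ in Theorem~\ref{main} are those of family (A) and those of family (B) with $S$ of the form (i) or (iii). The rules above and formula~\eqref{index} give the following statement.

\begin{theorem}
\label{th-max}
Let $\Delta$ be an indecomposable affine root system. The types of its maximal root subsystems of maximal rank, and the indices of their Weyl groups, are exactly those listed in Table~\ref{indecomp} (indecomposable subsystems) and Table~\ref{decomp} (decomposable subsystems).
\end{theorem}

\begin{table}[ht]
\caption{\label{indecomp}Indecomposable maximal subsystems of maximal rank.}
\begin{tabular}{l|l|c|l}
\toprule
$\Delta$ & $\Psi$ & family & $[W:W_1]$\\
\midrule
any $X_N^{(r)}$ & $X_N^{(r)}$ & A & $p^n$, \ $p\ne r$ prime\\
\hline
$B_n^{(1)}$, $n\ge3$ & $D_n^{(1)}$ & B & $2$\\
$E_7^{(1)}$ & $A_7^{(1)}$ & B & $144$\\
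$E_8^{(1)}$ & $A_8^{(1)}$ & B & $5760$\\
 & $D_8^{(1)}$ & B & $270$\\
$F_4^{(1)}$ & $B_4^{(1)}$ & B & $3$\\
$G_2^{(1)}$ & $\ddot A_2^{(1)}$ & B & $2$\\
\hline
$A_{2n}^{(2)}$, $n\ge1$ & $B_n^{(1)}$ & A & $2^{n+1}$\\
 & $A_{2n-1}^{(2)}$ & B & $2$\\
$A_{2n-1}^{(2)}$, $n\ge3$ & $C_n^{(1)}$ & A & $2^{n-1}$\\
 & $D_n^{(1)}$ & A & $2^{n+1}$\\
$D_{n+1}^{(2)}$, $n\ge2$ & $B_n^{(1)}$ & A & $2$\\
$E_6^{(2)}$ & $F_4^{(1)}$ & A & $4$\\
 & $C_4^{(1)}$ & A & $24$\\
 & $D_5^{(2)}$ & B & $6$\\
$D_4^{(3)}$ & $G_2^{(1)}$ & A & $3$\\
 & $\dot A_2^{(1)}$ & A & $18$\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{\label{decomp}Decomposable maximal subsystems of maximal rank.}
\begin{tabular}{l|l|c|l}
\toprule
$\Delta$ & $\Psi$ & family & $[W:W_1]$\\
\midrule
$B_n^{(1)}$ & $B_m^{(1)}+D_{n-m}^{(1)}$, \ $1\le m\le n-2$ & B & $4\binom nm$\\
$C_n^{(1)}$ & $C_m^{(1)}+C_{n-m}^{(1)}$, \ $1\le m\le n-1$ & B & $\binom nm$\\
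$D_n^{(1)}$ & $D_m^{(1)}+D_{n-m}^{(1)}$, \ $2\le m\le n-2$ & B & $4\binom nm$\\
$E_6^{(1)}$ & $A_5^{(1)}+A_1^{(1)}$ & B & $72$\\
 & $3A_2^{(1)}$ & B & $720$\\
$E_7^{(1)}$ & $D_6^{(1)}+A_1^{(1)}$ & B & $126$\\
 & $A_5^{(1)}+A_2^{(1)}$ & B & $2016$\\
$E_8^{(1)}$ & $E_7^{(1)}+A_1^{(1)}$ & B & $240$\\
 & $E_6^{(1)}+A_2^{(1)}$ & B & $6720$\\
 & $2A_4^{(1)}$ & B & $241920$\\
$F_4^{(1)}$ & $C_3^{(1)}+\ddot A_1^{(1)}$ & B & $24$\\
 & $\dot A_2^{(1)}+\ddot A_2^{(1)}$ & B & $96$\\
$G_2^{(1)}$ & $\dot A_1^{(1)}+\ddot A_1^{(1)}$ & B & $6$\\
\hline
$A_{2n}^{(2)}$ & $A_{2m}^{(2)}+A_{2n-2m-1}^{(2)}$, \ $1\le m\le n-1$ & B & $2\binom nm$\\
$A_{2n-1}^{(2)}$ & $A_{2m-1}^{(2)}+A_{2n-2m-1}^{(2)}$, \ $1\le m\le n-1$ & B & $2\binom nm$\\
$D_{n+1}^{(2)}$ & $B_m^{(1)}+B_{n-m}^{(1)}$, \ $1\le m\le n-1$ & A & $4\binom nm$\\
 & $D_{m+1}^{(2)}+D_{n-m}^{(1)}$, \ $1\le m\le n-2$ & B & $4\binom nm$\\
$E_6^{(2)}$ & $A_5^{(2)}+\ddot A_1^{(1)}$ & B & $24$\\
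 & $\dot A_2^{(1)}+\ddot A_2^{(1)}$ & B & $96$\\
$D_4^{(3)}$ & $\dot A_1^{(1)}+\ddot A_1^{(1)}$ & B & $6$\\
\bottomrule
\end{tabular}
\end{table}
\renewcommand\arraystretch{1}

\subsection{Subsystems of lower rank}

The remaining systems of Theorem~\ref{main} are the $\widehat S$ with $S$ nonempty and of the form (ii). The last column of Table~\ref{finite} gives their types.

\begin{theorem}
\label{th-low}
Let $\Delta$ be an indecomposable affine root system. The types of pairs $(\Delta,\Psi)$, where $\Psi$ is a maximal root subsystem of lower rank, are exactly
\begin{gather*}
(A_n^{(1)},A_k^{(1)}+A_{n-1-k}^{(1)})\ \mbox{ with }n\ge2,\ 0\le k\le n-1,\\
(B_n^{(1)},B_{n-1}^{(1)}),\quad(C_n^{(1)},A_{n-1}^{(1)}),\quad(D_n^{(1)},D_{n-1}^{(1)}),\quad(D_n^{(1)},A_{n-1}^{(1)}),\\
(E_6^{(1)},D_5^{(1)}),\quad(E_7^{(1)},E_6^{(1)}),\quad(A_{2n-1}^{(2)},A_{n-1}^{(1)}),\quad(D_{n+1}^{(2)},D_n^{(2)}).
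\end{gather*}
\end{theorem}

\begin{remark}
\label{diff}
Up to coincidences in small rank, Theorems~\ref{th-max} and~\ref{th-low} differ from the lists in the arXiv version of~\cite{FRT} in three ways. For the corrections to the types, compare~\cite{RV}.

(1) The following maximal subsystems are absent from~\cite{FRT}: $D_n^{(1)}$ in $A_{2n-1}^{(2)}$; $B_m^{(1)}+B_{n-m}^{(1)}$ in $D_{n+1}^{(2)}$; $D_5^{(2)}$ and $\dot A_2^{(1)}+\ddot A_2^{(1)}$ in $E_6^{(2)}$; and $D_{n-1}^{(1)}$ in $D_n^{(1)}$.

(2) The subsystem $D_m^{(1)}+A_{2n-2m}^{(2)}$ of $A_{2n}^{(2)}$ is listed in~\cite{FRT} but is not maximal. It lies in $A_{2m-1}^{(2)}+A_{2n-2m}^{(2)}$.

(3) The indices for $C_3^{(1)}+\ddot A_1^{(1)}\subset F_4^{(1)}$, $\dot A_1^{(1)}\subset A_2^{(2)}$ and $\dot A_2^{(1)}\subset D_4^{(3)}$ are $24$, $4$ and $18$, where~\cite{FRT} has $384$, $2$ and $2$. In the last two cases, index $2$ corresponds to the set of all short real roots, which is not closed under addition.
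\end{remark}

\end{document}
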